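\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\normal}{{\sf N}}
\newcommand{\sT}{{\sf T}}
\newcommand{\id}{{\rm I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\dth}{\widehat{\theta}^{\rm d}}
\newcommand{\hSigma}{\widehat{\Sigma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title{Debiasing the Lasso:\\ A Short Proof for Gaussian Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

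\begin{document}
\maketitle

\begin{abstract}
Confidence intervals in sparse linear regression are commonly built from the debiased Lasso, whose error is a Gaussian vector plus a remainder. For Gaussian designs with known covariance, Javanmard and Montanari showed that the remainder is of order $\sqrt{s_0/n}\,\log p$ in every coordinate. It is therefore negligible for sparsity up to $s_0=o(n/(\log p)^2)$.

We give a short, self-contained proof of their theorem. It rests on one inequality, obtained by comparing the Lasso with the minimizer of the same cost on a fixed hyperplane. Used in the coordinate directions, this inequality leads to a sup-norm bound for the Lasso. Used along the columns of the precision matrix, it bounds the remainder. The support of the Lasso plays no role, and the only result we import is the bound on the singular values of a Gaussian matrix. The proof also weakens the hypotheses and lowers the failure probability.
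\end{abstract}

\section{Introduction}

\subsection{Background}

Let $X\in\reals^{n\times p}$ have independent $\normal(0,\Sigma)$ rows, and suppose that we observe $X$ together with
\begin{equation}\label{eq:model}
y=X\theta^*+w,\qquad w\sim\normal(0,\sigma^2\id_n).
\end{equation}
The noise $w$ is independent of $X$, and $\theta^*$ has at most $s_0$ nonzero entries. Put $\Omega=\Sigma^{-1}$ and $\hSigma=X^\sT X/n$. The Lasso, and its debiased version \cite{ZZ14,GBRD14,JM14} for known $\Sigma$, are
\begin{equation}\label{eq:estimators}
\hth\in\arg\min_{\theta}\Big\{\frac1{2n}\|y-X\theta\|_2^2+\lambda\|\theta\|_1\Big\},
\qquad
\dth=\hth+\frac1n\Omega X^\sT(y-X\hth).
\end{equation}
Write $h=\hth-\theta^*$ for the Lasso error and $D=\hSigma-\Sigma$. Substituting \eqref{eq:model} in \eqref{eq:estimators} gives
\begin{equation}\label{eq:ZR}
\sqrt n(\dth-\theta^*)=Z+R,\qquad Z=\frac1{\sqrt n}\Omega X^\sT w,\qquad R=-\sqrt n\,\Omega Dh .
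\end{equation}
Given $X$, the vector $Z$ is exactly $\normal(0,\sigma^2\Omega\hSigma\Omega)$, so only $R$ needs attention.

For the usual choice $\lambda\asymp\sigma\sqrt{(\log p)/n}$, H\"older's inequality bounds $\|R\|_\infty$ by a multiple of $\sigma s_0(\log p)/\sqrt n$. If $h$ were independent of $X$, one would gain a factor $\sqrt{s_0}$. The main theorem of Javanmard and Montanari \cite{JM18} states that this gain survives the dependence, under a condition on
\[
\rho(\Sigma,k)=\max_{T\subseteq[p],\ 1\le|T|\le k}\ \|(\Sigma_{T,T})^{-1}\|_\infty .
\]
Here the $\ell_\infty$ norm of a matrix is the largest $\ell_1$ norm of its rows.

\subsection{Main results}

We give a new proof of that theorem. Its asymptotic content is as follows; the finite-sample statements are Theorem~\ref{thm:main} and Corollary~\ref{coro:JM}.

\begin{thm}[Known covariance]\label{thm:informal}
Fix $\sigma$ and take $\lambda=8\sigma\sqrt{(\log p)/n}$. Suppose that $\Sigma_{jj}\le1$ for all $j$, that the eigenvalues of $\Sigma$ stay away from $0$ and $\infty$, and that $\rho(\Sigma,s_0)$ stays bounded. If $n,p\to\infty$ and $s_0=o(n/(\log p)^2)$, then $\|R\|_\infty\to0$ in probability.
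\end{thm}

The proof is organized around a single estimate. For a coordinate vector $a=e_j$, and also for $a=\Omega e_j$, with high probability
\begin{equation}\label{eq:informal}
|\ip{a}{Dh}|\ \lesssim\ \lambda\sqrt{\frac{s_0\log p}{n}}+\eps\,|\ip{a}{\Sigma h}|,
\qquad \eps\asymp\sqrt{\frac{s_0\log(ep/s_0)}{n}} .
\end{equation}
For $a=e_j$ the last term can be absorbed, and this controls $\|\Sigma h\|_\infty$. A deterministic inequality converts that into a bound on $\|h\|_\infty$. For $a=\Omega e_j$ the left side of \eqref{eq:informal} is $|R_j|/\sqrt n$ and the last term is $\eps|h_j|$, so the theorem follows.

\subsection{Organization and contributions}

Section~\ref{sec:related} compares the argument with earlier ones. Section~\ref{sec:results} contains three preliminary lemmas and the formal statements, and Section~\ref{sec:proof} proves the theorem. A routine union bound is placed in Appendix~\ref{app:event}. Appendix~\ref{app:JM} matches our statement with the exact form in \cite{JM18}. No lemma of \cite{JM18} is used.

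\section{Related work}\label{sec:related}

The original proof \cite[Section 6 and Appendices A, C--G]{JM18} introduces the Lasso with one coordinate frozen at its true value. We keep this idea: it is the case $a=\Omega e_j$ of our construction. Most of the work in \cite{JM18} goes into showing that the frozen estimator is close to $\hth$. This involves bounding the support sizes of both estimators, comparing one-dimensional problems through the Huber function, and regressing a column of $X$ on the columns in a random support. None of these steps appears here. Closeness follows from evaluating the cost at one test point, and the regression on a random support is replaced by a second use of \eqref{eq:informal}.

Bellec and Zhang \cite{BZ22} developed another route, through a Gaussian interpolation path. Their theory goes further than ours. It covers general linear contrasts and smaller penalties, and it shows that a degrees-of-freedom correction is needed for general $\Sigma$. They also treat the uncorrected estimator, and obtain a sup-norm bound for the Lasso, in terms of the $\ell_1$ norms of the columns of $\Omega$. The hypothesis of \cite{JM18} does not control these norms (Remark~\ref{rem:rho}). The splitting of $X$ into $Xa$ and an independent part, for a general direction $a$, is also the starting point of \cite{BZ22}. When $s_0$, $n$ and $p$ are proportional, corrected estimators have been studied by Stein's formula \cite{BZ23}, by Gaussian comparison \cite{MM21,CMW23}, and by perturbing one column \cite{Liu24}.

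Two of our lemmas have antecedents. Lemma~\ref{lem:growth} uses the slack in the Lasso subgradient to obtain growth of the cost, a device found in \cite[Lemma 3.1]{BM12} and in the local stability analysis of \cite{MM21}. Our version measures growth in a mixed $\ell_1$--$\ell_2$ norm and does not count nearly active coordinates. The proof of Lemma~\ref{lem:sup} replaces $\Omega e_j$ by a noiseless Lasso approximation, as van de Geer \cite{vdG19} does for a different purpose.

\section{Main results}\label{sec:results}

\subsection{General notations}

Throughout, $p\ge2$, $1\le s_0\le p$ and $\sigma>0$. The penalty is $\lambda=\kappa\sigma\sqrt{(\log p)/n}$ with $\kappa\ge8$. Our assumptions on $\Sigma$ are:
\begin{itemize}
\item[$(i)$] $\Sigma_{jj}\le1$ for all $j\in[p]$;
\item[$(ii)$] all eigenvalues of $\Sigma$ lie in $[C_{\min},C_{\max}]$, where $C_{\min}>0$;
\item[$(iii)$] $\rho(\Sigma,s_0)\le\rho$.
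\end{itemize}
They imply $C_{\min}\le\Sigma_{jj}\le1\le\rho$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $C_{\min}$ and $C_{\max}$. Define
\[
\|v\|_*=\|v\|_2+\frac{\|v\|_1}{\sqrt{s_0}},\qquad
\eta=\sqrt{\frac{s_0\log p}{n}},\qquad
\eps=\frac{15C_{\max}}{C_{\min}}\sqrt{\frac{s_0\log(ep/s_0)}{n}},
\]
and note that $\eps\lesssim\eta$. In the lemmas below, $\eps$ is assumed to be smaller than a positive constant that depends only on $C_{\min}$ and $C_{\max}$. This is the sample size condition of Theorem~\ref{thm:main}.

The directions of interest form the set $\cA=\{e_j,\ \Omega e_j:\ j\in[p]\}$. As a function of the error, the Lasso cost is
\[
\cL(v)=\frac1{2n}\|w-Xv\|_2^2+\lambda\|\theta^*+v\|_1 ,
\]
and $h$ minimizes $\cL$.

\subsection{Preliminaries}

The first lemma collects standard concentration bounds. It is proved in Appendix~\ref{app:event}.

\begin{lemma}\label{lem:event}
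There is an event $\cE$ of probability at least $1-3p^{-3}$ on which, for all $u,v\in\reals^p$, $a\in\cA$ and $j\in[p]$,
\begin{gather}
|\ip{u}{Dv}|\le\eps\|u\|_*\|v\|_*,\qquad |\ip{a}{Dv}|\le2\eps\|v\|_*,\label{eq:design}\\
\hSigma_{jj}\le2,\qquad \|X^\sT w/n\|_\infty\le\lambda/2.\label{eq:noise}
\end{gather}
\end{lemma}

The second is the classical error bound for the Lasso \cite{BRT09}. Its proof applies to every point whose cost is at most $\cL(0)$, and we need it in that generality.

\begin{lemma}\label{lem:level}
On $\cE$, every $v$ with $\cL(v)\le\cL(0)$ satisfies
\[
\|v\|_*\lesssim\lambda\sqrt{s_0},\qquad \|Xv\|_2\lesssim\lambda\sqrt{ns_0},\qquad \cL(0)-\cL(v)\lesssim s_0\lambda^2 .
\]
\end{lemma}
\begin{proof}
With $S=\supp(\theta^*)$, we have $\|\theta^*+v\|_1-\|\theta^*\|_1\ge\|v\|_1-2\|v_S\|_1$. Hence, by \eqref{eq:noise},
\begin{equation}\label{eq:basic}
0\ge\cL(v)-\cL(0)\ge\frac12\ip{v}{\hSigma v}+\frac\lambda2\|v\|_1-2\lambda\sqrt{s_0}\,\|v\|_2 .
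\end{equation}
In particular $\|v\|_*\le5\|v\|_2$, so \eqref{eq:design} gives $\ip{v}{\hSigma v}\ge(C_{\min}-25\eps)\|v\|_2^2\ge C_{\min}\|v\|_2^2/2$. Then \eqref{eq:basic} yields $\|v\|_2\le8\lambda\sqrt{s_0}/C_{\min}$, and the three claims follow from \eqref{eq:basic}.
\end{proof}

The third lemma is deterministic, and it is the only place where $(iii)$ is needed. It applies to vectors that are not sparse, which frees us from studying the support of $\hth$.

\begin{lemma}\label{lem:sup}
For every $v\in\reals^p$, we have $\|v\|_\infty\le\rho\,\big(\|\Sigma v\|_\infty+C_{\max}\|v\|_1/s_0\big)$.
\end{lemma}
\begin{proof}
Fix $j$ and set $\mu=\rho C_{\max}/s_0$. Let $u$ minimize $\frac12\ip{u}{\Sigma u}-u_j+\mu\|u\|_1$ among vectors with at most $s_0$ nonzero entries, and let $T=\supp(u)$. If $T\ne\emptyset$, put $z=\sign(u_T)$. Stationarity on $T$ gives $u_T=(\Sigma_{T,T})^{-1}((e_j)_T-\mu z)$, and therefore
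\[
0<\|u\|_1=\ip{z}{u_T}\le\rho-\frac{\mu|T|}{C_{\max}}=\rho\Big(1-\frac{|T|}{s_0}\Big).
\]
Whether or not $T$ is empty, we conclude that $\|u\|_1\le\rho$ and $|T|<s_0$. Any single coordinate of $u$ can thus be varied without violating the constraint, so optimality gives $\|\Sigma u-e_j\|_\infty\le\mu$. It follows that
$|v_j|=|\ip{u}{\Sigma v}-\ip{\Sigma u-e_j}{v}|\le\rho\|\Sigma v\|_\infty+\mu\|v\|_1$.
\end{proof}

\subsection{Statement of the main theorem}

\begin{thm}[Known covariance]\label{thm:main}
Assume the model \eqref{eq:model} and conditions $(i)$--$(iii)$. Let $\hth$ and $\dth$ be given by \eqref{eq:estimators}, with $\lambda=\kappa\sigma\sqrt{(\log p)/n}$ and $\kappa\ge8$. There are constants $c_1,C_1$, depending only on $C_{\min}$ and $C_{\max}$, with the following property. If $n\ge c_1s_0\log(ep/s_0)$, then $\sqrt n(\dth-\theta^*)=Z+R$, where $Z|X\sim\normal(0,\sigma^2\Omega\hSigma\Omega)$ and
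\[
\prob\Big(\|R\|_\infty\ge C_1\kappa\rho\sigma\sqrt{\frac{s_0}{n}}\,\log p\Big)\le7p^{-3}.
\]
\end{thm}

This contains the original statement, which asks more of $\Sigma$ and allows a larger failure probability.

\begin{coro}[{\cite[Theorem 3.8]{JM18}}]\label{coro:JM}
Assume $(i)$, $(ii)$ and $\rho(\Sigma,C_0s_0)\le\rho$, where $C_0=32C_{\max}/C_{\min}+1$. Let $\kappa\in[8,\kappa_{\max}]$ and $c_*=C_{\min}/16$. For some $c,C$ depending only on $C_{\min}$, $C_{\max}$ and $\kappa_{\max}$, and all $n\ge\max(25\log p,\,cs_0\log(p/s_0))$, the remainder in \eqref{eq:ZR} satisfies
\begin{equation}\label{eq:JM}
\prob\Big(\|R\|_\infty\ge C\rho\sigma\sqrt{\frac{s_0}{n}}\,\log p\Big)\le2pe^{-c_*n/s_0}+pe^{-n/1000}+8p^{-1}.
\end{equation}
\end{coro}

For $s_0\le p/e$ the corollary is immediate, since then $\log(ep/s_0)\le2\log(p/s_0)$ and we can take $c=2c_1$. The dense case $s_0>p/e$ is checked in Appendix~\ref{app:JM}.

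\begin{remark}[The condition on $\Sigma$]\label{rem:rho}
Theorem~\ref{thm:main} also holds with $\rho=\|\Omega\|_\infty$ in place of $(iii)$, because Lemma~\ref{lem:sup} is then obvious. However, $(iii)$ can hold while $\|\Omega\|_\infty$ is large. Take $u=(0,1,\dots,1)/\sqrt{p-1}$ and $\Sigma=\id+(e_1u^\sT+ue_1^\sT)/2$. The eigenvalues lie in $[1/2,3/2]$, and $\rho(\Sigma,k)\le2$ for $k\le\sqrt{p-1}$. Yet $\Omega e_1=\frac43e_1-\frac23u$ has $\ell_1$ norm of order $\sqrt p$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Outline of the proof}

For $a\in\cA$, let $h^a$ be the minimizer of $\cL$ on the hyperplane
\[
H_a=\{v\in\reals^p:\ \ip{a}{\Sigma v}=0\}.
\]
If there are several minimizers, we take the one of least Euclidean norm. The hyperplane is chosen so that $Xh^a$ is independent of $Xa$. We then split
\begin{equation}\label{eq:split}
\ip{a}{Dh}=\ip{a}{Dh^a}+\ip{a}{D(h-h^a)} .
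\end{equation}
The first term is conditionally Gaussian. For the second, we observe that $h$ can be moved into $H_a$ by changing one coordinate, which raises the cost very little. The next lemma turns this small excess cost into a small distance.

\begin{lemma}[Quadratic growth]\label{lem:growth}
On $\cE$, every $v$ with $\cL(v)\le\cL(0)$ satisfies $\|v-h\|_*^2\lesssim\cL(v)-\cL(h)$.
\end{lemma}

Lemma~\ref{lem:growth} is proved in Section~\ref{sec:growth}.

\subsection{Technical steps}

The optimality condition for the Lasso is
\begin{equation}\label{eq:KKT}
X^\sT w/n-\hSigma h=\lambda\xi,\qquad\xi\in\partial\|\hth\|_1 .
\end{equation}
Expanding the square in $\cL$ and using \eqref{eq:KKT}, we get for every $d\in\reals^p$
\begin{equation}\label{eq:expand}
\cL(h+d)-\cL(h)=\frac12\ip{d}{\hSigma d}+\lambda\sum_{l=1}^pB_l,\qquad B_l=|\hth_l+d_l|-|\hth_l|-\xi_ld_l .
\end{equation}
The summands satisfy
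\begin{equation}\label{eq:B}
0\le(1-|\xi_l|)\,|d_l|\le B_l\le2|d_l| .
\end{equation}
The lower bound on $B_l$ is clear if $\hth_l=0$. If $\hth_l\neq0$, then $|\xi_l|=1$ and it is the subgradient inequality.

\begin{propo}\label{propo:key}
With probability at least $1-7p^{-3}$, the event $\cE$ holds and
\begin{equation}\label{eq:key}
|\ip{a}{Dh}|\lesssim\eta\lambda+\eps\,|\ip{a}{\Sigma h}|\qquad\text{for all }a\in\cA .
\end{equation}
\end{propo}

\begin{proof}
Let $a$ be $e_j$ or $\Omega e_j$. Since $0\in H_a$, we have $\cL(h^a)\le\cL(0)$, so Lemmas~\ref{lem:level} and~\ref{lem:growth} apply to $h^a$. We bound the two terms of \eqref{eq:split}.

\medskip
\noindent$\bullet$ \emph{The first term.}
Let $P$ be the orthogonal projection onto $H_a$. The restriction of $\cL$ to $H_a$ depends only on $(XP,w)$, and hence so does $Xh^a=XPh^a$. The vector $Xa$ and the matrix $XP$ are jointly Gaussian, and they are uncorrelated because $P\Sigma a=0$. So $Xa\sim\normal(0,\ip{a}{\Sigma a}\id_n)$ is independent of $(XP,w)$.

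As $\ip{a}{\Sigma h^a}=0$, we have $\ip{a}{Dh^a}=\ip{Xa}{Xh^a}/n$. Conditionally on $(XP,w)$, this is a centered Gaussian variable. Also $\ip{a}{\Sigma a}\le1/C_{\min}$. Therefore, with probability at least $1-2p^{-4}$,
\begin{equation}\label{eq:gauss}
|\ip{a}{Dh^a}|\le\sqrt{\frac{8\log p}{C_{\min}}}\ \frac{\|Xh^a\|_2}{n}.
\end{equation}
Since $|\cA|\le2p$, the event $\cE$ and all the bounds \eqref{eq:gauss} hold together with probability at least $1-7p^{-3}$. In that case, Lemma~\ref{lem:level} gives $|\ip{a}{Dh^a}|\lesssim\eta\lambda$.

\medskip
\noindent$\bullet$ \emph{The second term.}
Put $t=\ip{a}{\Sigma h}$ and $\beta=(\Sigma a)_j$. The number $\beta$ equals $\Sigma_{jj}$ or $1$, so $\beta\ge C_{\min}$. The point $h-(t/\beta)e_j$ lies in $H_a$, and its cost is therefore at least $\cL(h^a)$. By \eqref{eq:expand}, \eqref{eq:B} and $\hSigma_{jj}\le2$,
\[
\cL(h^a)-\cL(h)\le\cL\big(h-(t/\beta)e_j\big)-\cL(h)\le\frac{t^2}{\beta^2}+\frac{2\lambda|t|}{\beta}\lesssim(\lambda+|t|)^2 .
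\]
Lemma~\ref{lem:growth} gives $\|h-h^a\|_*\lesssim\lambda+|t|$. By \eqref{eq:design}, $|\ip{a}{D(h-h^a)}|\lesssim\eps\lambda+\eps|t|$.

\medskip
Adding the two bounds and using $\eps\lesssim\eta$ proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of Proposition~\ref{propo:key}. By \eqref{eq:noise} and \eqref{eq:KKT}, $\|\hSigma h\|_\infty\le3\lambda/2$. Taking $a=e_j$ in \eqref{eq:key} and maximizing over $j$, we obtain
\[
\|\Sigma h\|_\infty\le\|\hSigma h\|_\infty+\|Dh\|_\infty\lesssim(1+\eta)\lambda+\eps\|\Sigma h\|_\infty .
\]
Since $\eps$ is small, $\|\Sigma h\|_\infty\lesssim(1+\eta)\lambda$. Lemma~\ref{lem:level} gives $\|h\|_1\lesssim s_0\lambda$, so Lemma~\ref{lem:sup} yields
\[
\|h\|_\infty\lesssim\rho\,(1+\eta)\lambda .
\]
Now take $a=\Omega e_j$ in \eqref{eq:key}. Using $\eps\lesssim\eta$ and $\eps\le1\le\rho$, we get
\[
\frac{\|R\|_\infty}{\sqrt n}=\|\Omega Dh\|_\infty\lesssim\eta\lambda+\eps\|h\|_\infty\lesssim\eta\lambda+\rho(\eps+\eps\eta)\lambda\lesssim\rho\,\eta\lambda .
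\]
Since $\sqrt n\,\eta\lambda=\kappa\sigma\sqrt{s_0/n}\,\log p$, this is the claimed bound.
\end{proof}

\subsection{Proof of Lemma \ref{lem:growth} (quadratic growth)}\label{sec:growth}

Let $d=v-h$ and $\Delta=\cL(v)-\cL(h)$. Both terms on the right of \eqref{eq:expand} are nonnegative, so each is at most $\Delta$.

The quadratic term controls $\|d\|_2$. By \eqref{eq:design}, $C_{\min}\|d\|_2^2\le2\Delta+\eps\|d\|_*^2$, and hence
\begin{equation}\label{eq:l2}
\|d\|_2\lesssim\sqrt\Delta+\sqrt\eps\,\|d\|_* .
\end{equation}

The sum controls $\|d\|_1$. By \eqref{eq:noise} and \eqref{eq:KKT}, $\lambda(1-|\xi_l|)\ge\lambda/2-|(\hSigma h)_l|$ for every $l$. Define $\tilde d_l=|d_l|\sign((\hSigma h)_l)$, so that $|\tilde d_l|\le|d_l|$. Then \eqref{eq:B} and \eqref{eq:design} give
\[
\frac\lambda2\|d\|_1\le\Delta+\ip{\tilde d}{\hSigma h}\le\Delta+\big(C_{\max}\|d\|_2+\eps\|d\|_*\big)\|h\|_* .
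\]
By Lemma~\ref{lem:level}, $\|h\|_*\lesssim\lambda\sqrt{s_0}$ and $\Delta\le\cL(0)-\cL(h)\lesssim s_0\lambda^2$. Dividing by $\lambda\sqrt{s_0}$, we find
\begin{equation}\label{eq:l1}
\frac{\|d\|_1}{\sqrt{s_0}}\lesssim\sqrt\Delta+\|d\|_2+\eps\|d\|_* .
\end{equation}
Together, \eqref{eq:l2} and \eqref{eq:l1} give $\|d\|_*\lesssim\sqrt\Delta+\sqrt\eps\,\|d\|_*$. Since $\eps$ is small, $\|d\|_*\lesssim\sqrt\Delta$.\qed

\appendix

\section{Proof of Lemma \ref{lem:event}}\label{app:event}

We use the following fact \cite[Theorem II.13]{DS01}. If $G$ is an $n\times k$ matrix with independent $\normal(0,1)$ entries, $k\le n$ and $t\ge0$, then
\begin{equation}\label{eq:DS}
\prob\Big(\text{all singular values of $G$ are within $\sqrt k+t$ of $\sqrt n$}\Big)\ge1-2e^{-t^2/2}.
\end{equation}
Let $\ell=s_0\log(ep/s_0)$, so that $\ell\ge s_0$, $e^\ell\ge ep$ and $\binom p{s_0}\le e^\ell$. Let $\delta=5\sqrt{\ell/n}$, so that $3\delta=\eps C_{\min}/C_{\max}$.

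Consider the subspaces spanned by two sets of $s_0$ coordinate vectors, and those spanned by one such set and a vector $\Omega e_j$. There are at most $2e^{2\ell}$ of them, each of dimension at most $2\ell$. On each subspace $V$, apply \eqref{eq:DS} with $t=\sqrt{10\ell}$ to the matrix $G=XU$, where the columns of $U$ form a basis of $V$ with $U^\sT\Sigma U=\id$. Outside an event of probability $4e^{-3\ell}\le p^{-3}$, all these matrices satisfy $\|G^\sT G/n-\id\|_{\rm op}\le2\delta+\delta^2\le3\delta$. Equivalently,
\[
|\ip{u}{Dv}|\le3\delta\,\|\Sigma^{1/2}u\|_2\|\Sigma^{1/2}v\|_2
\]
whenever $u$ and $v$ lie in one of the subspaces. Recall that $C_{\min}\le1$ and $\|\Sigma^{1/2}\Omega e_j\|_2^2\le1/C_{\min}$. For $s_0$-sparse $u$ and $v$, we deduce
\[
|\ip{u}{Dv}|\le\eps\|u\|_2\|v\|_2,\qquad|\ip{\Omega e_j}{Dv}|\le\eps\|v\|_2 .
\]

For a general $v$, sort the coordinates by decreasing magnitude and cut $v$ into consecutive blocks $v^{(1)},v^{(2)},\dots$ of size $s_0$, as in \cite{CRT06}. Then $\|v^{(k+1)}\|_2\le\|v^{(k)}\|_1/\sqrt{s_0}$, so $\sum_k\|v^{(k)}\|_2\le\|v\|_*$. Bilinearity and $\|e_j\|_*\le2$ now give \eqref{eq:design}. In particular $\hSigma_{jj}\le1+4\eps\le2$.

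Finally, given such an $X$, each entry of $X^\sT w/n$ is a centered Gaussian with variance at most $2\sigma^2/n$. Its absolute value exceeds $\lambda/2$ with probability at most $2p^{-\kappa^2/16}\le2p^{-4}$. A union bound over the $p$ entries gives \eqref{eq:noise}.\qed

\section{Proof of Corollary \ref{coro:JM} for $s_0>p/e$}\label{app:JM}

Since $s_0\log(ep/s_0)\le p$, Theorem~\ref{thm:main} applies if $n\ge c_1p$. So assume $n<c_1p$. We may also assume that the right side of \eqref{eq:JM} is less than $1$. As $c_*\le1/16$, this forces
\[
p\ge9,\qquad n>16s_0\log(2p)>(16/e)\,p\log(2p)\ge16p .
\]
Comparing with $n<c_1p$ gives $\log(2p)<c_1$. Thus $p$ and $n$ are bounded by constants, and a crude estimate is enough.

Apply \eqref{eq:DS} to $X\Sigma^{-1/2}$ with $t=\sqrt n/4$. This gives $\Sigma/4\preceq\hSigma\preceq9\Sigma/4$, except with probability $2e^{-p/2}\le1/p$. Given such an $X$, we have $\|X^\sT w/n\|_\infty\le\lambda$, except with probability $2p^{1-2\kappa^2/9}\le1/p$. When both bounds hold, \eqref{eq:KKT} yields $\|\hSigma h\|_2\le2\lambda\sqrt p$, and so
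\[
\|R\|_\infty\le\sqrt n\,\big\|(\hSigma^{-1}-\Omega)\hSigma h\big\|_2
\le\frac{10\kappa\sigma\sqrt{p\log p}}{C_{\min}}
\le\frac{10\kappa_{\max}\sqrt{en}}{C_{\min}}\,\sigma\sqrt{\frac{s_0}{n}}\,\log p .
\]
Since $n$ is bounded and $\rho\ge1$, this proves \eqref{eq:JM} for a large enough $C$.\qed

\end{document}
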